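\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof that the Cyclic Product Map\\ Represents the Steenrod Powers}
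\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Y.~Cheng represented the Steenrod powers and Bockstein homomorphisms by explicit maps between spaces of mod $p$ cycles, all of which factor through the cyclic product $T\mapsto T^p/\ZZ_p$.

We give a short proof of this result. The $p$-th power of Almgren's chain map, composed with Steenrod's equivariant diagonal, extends $T\mapsto T^p$ to a chain map with small values. By the isoperimetric inequality there is only one such extension up to equivariant homotopy, and the theorem follows. We also identify a metric in which the cyclic product has finite mass, which corrects a point in the original construction.
\end{abstract}

\section{Introduction}

In this article we give a new proof of Cheng's geometric formulas \cite{Cheng} for the Steenrod powers $P^i$ and the Bockstein homomorphism $\beta$.

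Fix a prime $p$. Chains, homology and cohomology have coefficients in $\ZZ_p$ unless we say otherwise. When $p=2$, we read $P^i$ as $\Sq^{2i}$ and $\beta P^i$ as $\Sq^{2i+1}$. We write $G$ for the group $\ZZ_p$ acting on $p$-fold products by cyclic permutation.

\subsection{Brown representatives and the main theorems}

Let $\Z_k(M,B)$ be the space of relative mod $p$ $k$-cycles of finite mass, with the inductive limit topology (Section~\ref{sec:def}). For $m=n-k\geq1$, the spaces $\Z_k(\Sp^n)$ and $\Z_k(\D^n,\partial\D^n)$ carry a cohomology class $\iota$ of degree $m$, which counts how many times an $m$-parameter family of cycles sweeps out the sphere or disk. A map $f$ into one of these spaces is a \emph{Brown representative} of the class $f^*\iota$. A map $f$ between two of them is a Brown representative of an operation $\Theta$ if
\[
f^*\iota=\Theta(\iota).
\]
The reason for this terminology is the Almgren Isomorphism Theorem \cite{Almgren,GL}, by which these spaces are weakly equivalent to $K(\ZZ_p,m)$, with fundamental class $\iota$. (See \cite[Section~1.1]{Cheng} for the choice of topology.) None of our proofs uses that theorem.

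The simplest of Cheng's formulas concerns $0$-cycles.

\begin{theorem}\label{thm:bock}
For $n\geq1$, a Brown representative of $\beta:H^n(-)\to H^{n+1}(-)$ is the map $b:\Z_0(\Sp^n)\to\Z_0(\D^{n+1},\partial\D^{n+1})$ given by
\[
b(x_1+\dots+x_l)=\sum_{[i_1,\dots,i_p]\in\{1,\dots,l\}^p/G}\left[\frac{x_{i_1}+\dots+x_{i_p}}p\right].
\]
\end{theorem}

For the general formula, let $S\subset(\RR^{n+1})^p$ be the sphere of radius $\sqrt p$. It contains $(\Sp^n)^p$. We give a point $x\in S$ the coordinates
\[
v=\frac{x_1+\dots+x_p}{p}\in\D^{n+1},\qquad w=\frac{(x_1-v,\dots,x_p-v)}{\sqrt p}\in V,
\]
where $V$ is the space of $p$-tuples with sum zero. Then $|w|^2+|v|^2=1$, and the fixed set of $G$ is the diagonal $\Delta=\{w=0\}$. The quotient of the unit sphere of $V$ by $G$ is a lens space $L$ of dimension $(p-1)(n+1)-1$. Let $\pi:S\to Q=S/G$ be the quotient map. There is a diffeomorphism
\[
h:Q\setminus\Delta\to L\times\operatorname{int}\D^{n+1},\qquad h[w,v]=\big([w/|w|],v\big).
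\]

For $0\leq\rho<1$, put $\Delta_\rho=\{|w|\leq\rho\}\subset S$ and $B_\rho=\Delta_\rho/G$. Through $h$, each pair $(Q,B_\rho)$ is a model for $(L\times\D^{n+1},L\times\partial\D^{n+1})$, so that
\[
H^q(Q,B_\rho)\cong H^q(L\times\D^{n+1},L\times\partial\D^{n+1})\cong H^{q-n-1}(L).
\]
This group is $\ZZ_p$ or $0$. In the latter case we regard $0$ as its generator. The choice of $\rho$ determines how mass is measured.
\begin{itemize}
\item For $\rho=0$, we keep all of $L\times\D^{n+1}$ and use the metric on its interior that makes $h$ an isometry.
\item For $\rho>0$, we discard a collar of the boundary. What remains is bilipschitz to $L\times\D^{n+1}$ with its product metric.
\end{itemize}

The main theorem covers both cases. In it, a \emph{gluing} of a family of cycles $g$ is a continuous chain map $\Phi$ that sends each point $x$ to $g(x)$ (Definition~\ref{def:gluing}). This is Cheng's rigorous version of the map $A\mapsto\bigcup_{x\in A}g(x)$.

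\begin{theorem}\label{thm:main}
Let $0\leq k<n$, $m=n-k$ and $0\leq\rho<1$. Let $\Theta:H^m(-)\to H^{m+j}(-)$ be $P^i$ or $\beta P^i$, where $(k,j)\neq(0,0)$, and put $q=pk+m+j$.
\begin{enumerate}
\item[(a)] The formula $\cyc(T)=(T^p\setminus\Delta_\rho)/G$ defines a continuous map
\[
\cyc:\Z_k(\Sp^n)\to\Z_{pk}(Q,B_\rho).
\]
\item[(b)] There is a generator $\xi_q$ of $H^q(Q,B_\rho)$ with the following property. Suppose that $g:(Q,B_\rho)\to(\Z_a(\D^{a+q},\partial\D^{a+q}),0)$ is a Brown representative of $c\,\xi_q$, where $c\in\ZZ_p$, and that $\Phi$ is any gluing of $g$. Then
\[
\Phi\circ\cyc:\ T\mapsto\bigcup_{x\in\cyc(T)}g(x)
\]
is a Brown representative of $c\,\Theta$.
\item[(c)] The class $\xi_q$ has an explicit Brown representative with an explicit gluing.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{Cheng}, with the following differences. First, the construction there uses the product metric without removing a collar. In that metric $\cyc(T)$ can have infinite mass (Remark~\ref{rem:mass}), so some choice like the ones above is necessary. With $\rho=0$, every formula of \cite{Cheng} is unchanged. Second, the case $(k,j)=(0,0)$, which is the identity operation on $0$-cycles, has to be excluded because $H^n(Q,B_\rho)=0$. Third, we do not need $g$ to be piecewise smooth, a condition imposed in \cite{Cheng} to produce gluings.
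\end{remark}

For $p=2$ and $\rho=0$ the explicit maps take the following form.

\begin{theorem}\label{thm:sq}
Let $p=2$, $0\leq k<n$, $i\geq0$ and $k+i\geq1$. A Brown representative of $\Sq^i$ on $\Z_k(\Sp^n)$ is
\[
\sq^i(T)=\bigcup_{\substack{(x,y)\in(T^2\setminus\Delta)/G\\ \ell=\vspan\{x-y\}}}\left((\ell^\perp)^{k+i-1}\times\left\{\frac{x+y}2\right\}\right)\cap\D^{(n+1)(k+i)}.
\]
If $T=\Pi\cap\Sp^n$ for an affine $(k+1)$-plane $\Pi$, this is the part in the unit disk of the union of the sets $(\ell^\perp)^{k+i-1}\times(\ell^\perp\cap\Pi)$, over all lines $\ell$ through the origin that are parallel to $\Pi$.
\end{theorem}

\subsection{Main technical challenges}

The proof in \cite{Cheng} has three large components. Arbitrary families of cycles are approximated by piecewise smooth ones, so that they can be glued. The map $\cyc$ is constructed using mass estimates near the diagonal and an equivariant isoperimetric inequality. Finally, the operations are identified using Brown representatives on homotopy quotients, fiber integration and a spectral sequence.

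We need none of these. The only families that we glue exactly are the explicit ones. The continuity of $\cyc$ follows from compactness in a few lines. The operations are identified by comparing two chain maps.

\subsection{Proving Theorem~\ref{thm:main} using small chain maps}

Almgren attached to a family of $k$-cycles a chain map $\varphi$ that sends each small $d$-simplex of parameters, $d>0$, to a small $(k+d)$-chain. Such a map is unique up to chain homotopy, because small cycles have small fillings. The same is true equivariantly, provided that $G$ acts freely on the \emph{source} complex. One fills a single cycle in each orbit and translates the filling, so invariant fillings are never needed.

There are two such maps for the family $T\mapsto T^p$. One is the lift to $S$ of Almgren's map for $\cyc$, and it computes the classes we want to identify. The other is $\varphi\times\dots\times\varphi$ composed with Steenrod's equivariant diagonal, and it computes the Steenrod powers by their definition. Uniqueness says that the two answers agree.

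\subsection{Earlier work}

The three theorems, the notion of a gluing, and the explicit families in Section~\ref{sec:explicit} are due to Cheng \cite{Cheng}. The chain map $\varphi$ is due to Almgren \cite{Almgren}. Guth \cite{Guth} used it to define $\iota$ directly, as we do, and studied the Steenrod squares of $\iota$. The non-equivariant case of Lemma~\ref{lem:compare} is a standard part of this construction, and a version of it appears in \cite{Cheng}. We use Steenrod's chain-level definition of the operations \cite{SE,May}. Their relation to the topology of a cyclic product away from its diagonal goes back to Thom, Bott \cite{Bott} and Wu \cite{Wu}. Our contribution is to combine Almgren's and Steenrod's chain maps.

\subsection{Organization of content}

Section~\ref{sec:def} recalls the facts about flat chains that we use. Section~\ref{sec:gluing} treats small chain maps and gluings. Section~\ref{sec:cyc} proves parts (a) and (c) of Theorem~\ref{thm:main}. Section~\ref{sec:steenrod} proves part (b) and deduces Theorems~\ref{thm:bock} and~\ref{thm:sq}. The appendix derives three standard facts about relative chains from the classical absolute theory.

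\section{Definitions}\label{sec:def}

Let $(M,B)$ be a compact metric pair that is bilipschitz to a finite simplicial pair. The group $F_d(M)$ of flat $d$-chains mod $p$ is the completion of the polyhedral chains in $M$ in the flat norm; see \cite{Fleming} and \cite[4.2.26]{Federer}. Put $F_d(M,B)=F_d(M)/F_d(B)$. The mass $\M$ and flat norm $\Fl$ of a relative chain are the infima over its representatives, so that
\begin{equation}\label{eq:flat}
\Fl(A)=\inf\{\M(R)+\M(R'):A=R+\partial R'\}.
\end{equation}
A bilipschitz change of metric changes them by bounded factors. Let $\I_*(M,B)$ be the complex of relative chains $A$ with $\M(A)+\M(\partial A)<\infty$, and let $\Z_*(M,B)$ be its cycles. As in \cite{Cheng}, elements of $\Z_0(\Sp^n)$ are required to have total multiplicity zero.

The \emph{inductive limit topology} on $\I_d$ or $\Z_d$ is the direct limit of the flat topologies on the subsets $\{\M\leq\mu\}$. Every compact set lies in one of these subsets. A map between such spaces is continuous if, on each of these subsets, it is flat continuous and its values have bounded mass.

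We use the elementary properties of flat chains freely. Chains of finite mass are rectifiable. They can be restricted to Borel sets and multiplied, with $\M(A\times A')\leq C\,\M(A)\M(A')$ and the Leibniz rule. A relative chain is zero exactly when it is supported in $B$, and all chains of dimension above $\dim M$ are zero. A chain map defined on polyhedral chains that increases mass by at most a constant factor is Lipschitz for $\Fl$. It therefore extends to flat chains, with the same kind of mass bound.

We also need the following forms of the homology, isoperimetric and compactness theorems (see Appendix~\ref{sec:app}).

\begin{lemma}\label{lem:gmt}
Let $(M,B)$ be a pair as above.
\begin{enumerate}
\item[(a)] The inclusion of the simplicial chains of $(M,B)$ into $\I_*(M,B)$ is an isomorphism on homology.
\item[(b)] For every $\varepsilon>0$ there is $\delta>0$ such that every $T\in\Z_d(M,B)$ with $\Fl(T)<\delta$ bounds a relative chain of mass less than $\varepsilon$.
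\item[(c)] Every sequence of bounded mass in $\Z_d(M,B)$ has a subsequence that converges in $F_d(M,B)$.
\end{enumerate}
\end{lemma}

\section{Gluings}\label{sec:gluing}

\subsection{Small chain maps}

Let $\Gamma$ be a finite group, possibly trivial, acting on $(M,B)$ by isometries. Let $P_*$ be a complex of free $\ZZ_p[\Gamma]$-modules in degrees $\geq0$, with a chosen basis. A chain map $\varphi:P_*\to\I_{*+k}(M,B)$ is a linear map with $\partial\varphi=\varphi\partial$. We call it \emph{$\varepsilon$-small} if $\Fl(\varphi e)<\varepsilon$ for every basis element $e$ of positive degree.

\begin{lemma}[Comparison]\label{lem:compare}
Suppose that the boundary of each basis element of degree at most $\dim M$ is a sum of at most $\nu$ translates of basis elements. There is $\varepsilon=\varepsilon(M,B,\nu)>0$ such that any two $\varepsilon$-small equivariant chain maps $\varphi,\varphi':P_*\to\I_{*+k}(M,B)$ that agree on $P_0$ are equivariantly chain homotopic.
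\end{lemma}

\begin{proof}
We construct the homotopy $H$ by induction on degree, starting with $H=0$ on $P_0$. Suppose that $H$ is defined below degree $d$, and that $\Fl(He')\leq\delta_{d-1}(\varepsilon)$ on basis elements there, where $\delta_{d-1}(\varepsilon)\to0$ as $\varepsilon\to0$. For a basis element $e$ of degree $d$, the chain $\varphi e-\varphi'e-H\partial e$ is a cycle.

If $d>\dim M$, this cycle is zero and we put $He=0$. Otherwise its flat norm is at most $2\varepsilon+\nu\delta_{d-1}(\varepsilon)$. By Lemma~\ref{lem:gmt}(b) it has a filling $He$ of mass at most some $\delta_d(\varepsilon)$ that tends to $0$ with $\varepsilon$. Extend $H$ equivariantly. Only finitely many degrees impose a condition on $\varepsilon$.
\end{proof}

Now let $f:(X,X_0)\to(\Z_k(M,B),0)$ be flat continuous, where $X$ is any space and $X_0$ may be empty. For an open cover $\U$ of $X$, let $C^\U_*(X,X_0)$ be the relative singular complex generated by the simplices that lie in a member of $\U$. It computes $H_*(X,X_0)$ \cite[Proposition~2.21]{Hatcher}. A \emph{discrete gluing of $f$ at scale $\varepsilon$} is an $\varepsilon$-small chain map
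\[
\varphi:C_*^\U(X,X_0)\to\I_{*+k}(M,B),
\]
for some $\U$, such that $\varphi(x)=f(x)$ for all points $x$.

\begin{lemma}\label{lem:discrete}
For each $\varepsilon>0$, $f$ has a discrete gluing with $\M(\varphi\sigma)<\varepsilon$ for all simplices $\sigma$ of positive dimension. All discrete gluings of $f$ at sufficiently small scales induce the same homomorphism
\[
f_\flat:H_*(X,X_0)\to H_{*+k}(M,B).
\]
\end{lemma}

\begin{proof}
Choose $\U$ so that the sets $f(U)$, $U\in\U$, have uniformly small flat diameter. By induction on $\dim\sigma$, let $\varphi\sigma$ be a filling of the small cycle $\varphi\partial\sigma$ given by Lemma~\ref{lem:gmt}(b). These cycles vanish once $\dim\sigma>\dim M+1$, so only finitely many smallness conditions occur. For the second statement, pass to a common refinement of two covers and apply Lemma~\ref{lem:compare}.
\end{proof}

Discrete gluings can be added and pulled back, so $(f+f')_\flat=f_\flat+f'_\flat$ and $(f\circ u)_\flat=f_\flat\circ u_*$. If $(M,B)$ is $(\Sp^n,\emptyset)$ or $(\D^n,\partial\D^n)$, the class $\iota$ is defined to be the homomorphism
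\[
\mathrm{id}_\flat:H_{n-k}(\Z_k(M,B),0)\to H_n(M,B)=\ZZ_p .
\]
On spherical classes this is Almgren's map, so $\iota$ is the usual fundamental class. By naturality,
\begin{equation}\label{eq:iota}
\langle f^*\iota,z\rangle=f_\flat(z).
\end{equation}

\subsection{Gluings and homology}

\begin{definition}\label{def:gluing}
A \emph{gluing} of a map $g:(M,B)\to(\Z_a(M',B'),0)$ is a chain map $\Phi:\I_*(M,B)\to\I_{*+a}(M',B')$, continuous in the inductive limit topologies, with $\Phi(x)=g(x)$ for all $x\in M$.
\end{definition}

\begin{lemma}\label{lem:compose}
A gluing $\Phi$ of $g$ induces $g_\flat$ on homology. Moreover, $(\Phi\circ f)_\flat=g_\flat\circ f_\flat$ for every continuous $f:X\to\Z_k(M,B)$.
\end{lemma}

\begin{proof}
By continuity at $0$, $\Phi$ takes chains of small mass to chains of small flat norm. Hence its restriction to the simplicial chains of a fine triangulation of $(M,B)$ is small. On vertices it agrees with a discrete gluing of $g$, so $\Phi_*=g_\flat$ by Lemma~\ref{lem:compare}. Likewise, if $\varphi$ is a discrete gluing of $f$ with small masses, then $\Phi\varphi$ is a discrete gluing of $\Phi\circ f$ at a small scale.
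\end{proof}

\section{The Cyclic Product Map and the Explicit Families}\label{sec:cyc}

The sphere $S$ is the join of the unit sphere of $V$ with $\Delta$, and $Q$ is the join $L*\Delta$. Smooth triangulations of $L$ and $\Delta$ therefore give bilipschitz triangulations of $S$ and $Q$ for which $\pi$ and the action of $G$ are simplicial. For $\rho>0$ we subdivide so that $B_\rho$ is a subcomplex.

\subsection{The cyclic product map}

Send each polyhedral cell in $Q$ to the sum of the $p$ translates of one of its lifts. This is a chain map with a mass bound, so it extends to a flat continuous chain map
\[
\pi^\sharp:F_*(Q,B_\rho)\to F_*(S,\Delta_\rho).
\]
Its values are invariant, and $\pi^\sharp\pi_\sharp=\sum_{\gamma\in G}\gamma_\sharp$. It is also injective. Indeed, $\pi$ is a locally isometric covering away from $\Delta$, so near any point outside $B_\rho$ a chain $A$ is identified with the part of $\pi^\sharp A$ on one sheet.

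\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The cycle $T^p$ is invariant, because a cyclic permutation multiplies it by $(-1)^{k(p-1)}$, which is $1$ in $\ZZ_p$. Choose a Borel fundamental domain $\Omega$ for $S\setminus\Delta_\rho$ and define
\[
\cyc(T)=\pi_\sharp(T^p\res\Omega).
\]
Then $\M(\cyc(T))\leq C\,\M(T)^p$ and
\begin{equation}\label{eq:lift}
\pi^\sharp\cyc(T)=T^p\quad\text{in }F_{pk}(S,\Delta_\rho).
\end{equation}
Since $\pi^\sharp$ is an injective chain map, $\cyc(T)$ is a relative cycle and does not depend on $\Omega$.

Suppose that $T_l\to T$ in the flat norm, with bounded mass. By Lemma~\ref{lem:gmt}(b), for large $l$ we have $T_l-T=\partial R_l$ with $\M(R_l)\to0$. Hence
\[
T_l^p-T^p=\sum_{t=0}^{p-1}\pm\,\partial\big(T_l^t\times R_l\times T^{p-1-t}\big)\longrightarrow0 .
\]
By Lemma~\ref{lem:gmt}(c), every subsequence of $\cyc(T_l)$ has a further subsequence with a flat limit $A$. By \eqref{eq:lift}, $\pi^\sharp A=T^p$, so $A=\cyc(T)$. Thus $\cyc(T_l)\to\cyc(T)$.
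\end{proof}

\begin{remark}\label{rem:mass}
For $\rho=0$, the mass of $h_\sharp\cyc(T)$ in the product metric can be infinite. Take $p=2$, $k=1$ and $n=3$, and fix two linked round circles in $\RR^3$. Let $T$ be a sum of disjoint copies $A_l+A'_l$ of this link, scaled by $2^{-l}$ and converging to the origin of a stereographic chart. Then $\M(T)<\infty$.

The chain $h_\sharp\cyc(T)$ contains the disjoint tori $h\pi(A_l\times A'_l)$ with multiplicity one. The area of each torus is at least the area, counted with multiplicity, of its projection $(x,y)\mapsto\vspan\{x-y\}$ to $L=\RR P^3$. As $l\to\infty$, the latter tends to the area of the Gauss map of the link, which is at least $4\pi$. So the total area is infinite. The mass estimate in \cite{Cheng} does not exclude this, because it is proved for polyhedral cycles and involves a radius $r_0$ that depends on the grid size.
\end{remark}

\subsection{Representing the cohomology generators}\label{sec:explicit}

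Let $\zeta=e^{2\pi\sqrt{-1}/p}$. Put $\KK=\RR$ if $p=2$ and $\KK=\CC$ otherwise. There is a norm-preserving Lipschitz map $\kappa:V\to\KK^s$ that turns the action of a generator of $G$ into multiplication by $\zeta$. For $p=2$ it is the isometry $\kappa(w)=(x_1-x_2)/2\in\RR^{n+1}$. For odd $p$, identify $V$ with $\CC^s$ so that the generator acts on the $l$-th coordinate by $\zeta^{a_l}\neq1$. Then let $\kappa$ multiply the argument of that coordinate by an integer inverse to $a_l$ mod $p$.

For a unit vector $u\in\KK^s$, let $u^\perp$ be its orthogonal complement over $\KK$. For $r\geq0$ define
\[
\Lambda_r(u)=
\begin{cases}
(u^\perp)^r & p=2,\\
(u^\perp)^t & p\text{ odd},\ r=2t,\\
(u^\perp)^t\times\sum_{l=0}^{p-1}\big(u^\perp+[0,\infty)\zeta^lu\big) & p\text{ odd},\ r=2t+1 .
\end{cases}
\]
Complex subspaces have their complex orientations, and rays point away from $0$. The $p$ half-spaces in the last line have the same boundary. So in every case $\Lambda_r(u)$ is a conical mod $p$ cycle of codimension $r$ in a Euclidean space $\RR^N$, and $\Lambda_r(\zeta u)=\Lambda_r(u)$. For $q=n+1+r$, put
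\[
g_q[w,v]=\big(\Lambda_r(\kappa(w)/|w|)\times\{v\}\big)\res\D^{N+n+1},\qquad g_q|_\Delta=0.
\]

\begin{proposition}\label{prop:explicit}
The family $g_q$ has a gluing $\Phi_q$, and it is a Brown representative of a generator of $H^q(Q,\Delta)$.
\end{proposition}

\begin{proof}
The map that $\kappa$ induces from $L$ to the standard lens space is an isomorphism on $\pi_1$. It is therefore an isomorphism on cohomology, since both rings are generated by a class of degree one and its Bockstein. After pushing chains forward by $[w,v]\mapsto[\kappa(w),v]$, we may assume that $\kappa$ is the identity.

Fix one of the cones $\Lambda_r(u)$ and call it $\Lambda$. Each simplex $\tau$ of $L$ lifts smoothly to the unit sphere, and then to $O(s)$ or $U(s)$. This gives a smooth family of orthogonal maps $R_\tau(u)$ of $\RR^N$, for $u\in\tau$, carrying $\Lambda$ to $\Lambda_r(u)$. Define
\[
\chi_\tau:(\tau*\Delta)\times\D^N\to\D^{N+n+1},\qquad
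\chi_\tau([w,v],y)=\big(|w|\,R_\tau(w/|w|)\,y,\ v\big).
\]
This map is Lipschitz, because its first component is homogeneous of degree one in $w$. For a chain $A$ in $\tau*\Delta$, put
\begin{equation}\label{eq:Phi}
\Phi_q(A)=\chi_{\tau\sharp}\big(A\times(\Lambda\res\D^N)\big).
\end{equation}
This is the union of the cycles $g_q(x)$ over $x\in A$, counted with multiplicity.

The map $\chi_\tau$ takes values in the boundary sphere when $w=0$ or $|y|=1$. Hence \eqref{eq:Phi} vanishes on chains in $\Delta$ and commutes with the relative boundary. It does not depend on $\tau$ or $R_\tau$: away from $\Delta$, two choices differ by a reparametrization $(x,y)\mapsto(x,R(x)y)$ in which each $R(x)$ preserves the oriented cone $\Lambda$. So \eqref{eq:Phi} defines a chain map on all polyhedral chains, with $\M(\Phi_qA)\leq C\,\M(A)$. Its extension to $\I_*(Q,\Delta)$ is a gluing of $g_q$, and \eqref{eq:Phi} remains valid by continuity.

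If $r>\dim L$, then $H^q(Q,\Delta)=0$ and we are done. Otherwise $H_q(Q,\Delta)$ is generated by the product of $\D^{n+1}$ with the standard $r$-cell of $L$ \cite[Example~2.43]{Hatcher}. By Lemma~\ref{lem:compose}, it suffices to show that $\Phi_q$ takes this cycle to one of multiplicity $\pm1$. This holds because a generic $y=(y_1,y_2,\dots)\in\RR^N$ lies in $\Lambda_r(u)$ for exactly one point $u$ of the cell, as we now check.

For $p=2$, exactly one line in $\RR^{r+1}$ is orthogonal to $y_1,\dots,y_r$. For odd $p$, exactly one complex line in $\CC^{t+1}$ is orthogonal to $y_1,\dots,y_t$. This line contains exactly one unit vector with positive last coordinate, which settles $r=2t$. It also contains exactly one orbit of unit vectors $u$ with $\langle y_{t+1},u\rangle\in\bigcup_l(0,\infty)\zeta^l$, which settles $r=2t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have $q-n=(p-1)k+j\geq1$, so $g_q$ is defined. For $\rho=0$, every generator is represented by some multiple $cg_q$, which has the gluing $c\Phi_q$. For $\rho>0$, precompose with a Lipschitz map $(Q,B_\rho)\to(Q,\Delta)$ that collapses $B_\rho$ along the lines of the join. This map is an isomorphism on relative homology.
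\end{proof}

\section{Geometric Representations of the Steenrod Powers}\label{sec:steenrod}

\subsection{Steenrod's construction}

Let $W$ be the standard free $\ZZ_p[G]$-resolution of $\ZZ_p$. It has one generator $e_r$ in each degree $r\geq0$. If $\gamma$ generates $G$, then $\partial e_r$ is $(\gamma-1)e_{r-1}$ for odd $r$ and $(1+\gamma+\dots+\gamma^{p-1})e_{r-1}$ for even $r>0$. Let $\omega_r:W\to\ZZ_p$ be the invariant cocycle dual to $e_r$, and put $\omega_r=0$ for $r<0$. The class of $\omega_r$ generates $H^r(G)$. It pulls back to a generator of $H^r(L)$, which we also call $\omega_r$.

We recall the definition of the operations from \cite[Chapter~VII]{SE} and \cite[Sections~2, 7 and~8]{May}. On singular chains there is a natural equivariant chain map
\[
\nabla:W\otimes C_*(X)\to C_*(X)^{\otimes p},\qquad\nabla(e_0\otimes x)=x^{\otimes p}\quad\text{for }x\in X .
\]
For a cocycle $\alpha$ of degree $m$, define $\theta_j[\alpha]\in H^{m+j}(X)$ by its values on cycles $z$:
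\begin{equation}\label{eq:theta}
\langle\theta_j[\alpha],z\rangle=\alpha^{\otimes p}\,\nabla(e_{(p-1)m-j}\otimes z).
\end{equation}
Put $\theta_j=0$ if $j>(p-1)m$. Then, on classes of degree $m$, the operations $P^i$ and $\beta P^i$ are nonzero constant multiples of $\theta_{2i(p-1)}$ and $\theta_{2i(p-1)+1}$ respectively.

By naturality, $\nabla(e_r\otimes\sigma)$ is a sum of tensors of simplices lying in the image of $\sigma$, and the number of terms is bounded in terms of $r$ and $\dim\sigma$. In particular $\nabla$ restricts to $C_*^\U(X)$.

\subsection{A computation in the lens space}

For a complex $E$ of $\ZZ_p[G]$-modules, let $[W,E]_d$ be the group of equivariant chain maps $W_*\to E_{*+d}$, modulo equivariant homotopy. Since $W$ is free and bounded below, an equivariant chain map $E\to E'$ that is an isomorphism on homology induces an isomorphism of these groups \cite[Section~I.8]{Brown}. For an invariant cycle $A\in E$, write $\omega_r\cdot A$ for the chain map $e\mapsto\omega_r(e)A$.

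\begin{lemma}\label{lem:lens}
Let $E=\I_*(S,\Delta_\rho)$, and let $Y\in E_{pn}$ be the fundamental cycle of $(\Sp^n)^p$.
\begin{enumerate}
\item[(a)] The map $A\mapsto\omega_0\cdot\pi^\sharp A$ is an isomorphism $H_d(Q,B_\rho)\to[W,E]_d$.
\item[(b)] If $0\leq r<(p-1)n$, then $\omega_r\cdot Y\neq0$ in $[W,E]_{pn-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gmt}(a), we may use simplicial chains throughout. The cells dual to the simplices not contained in $\Delta_\rho$ form a free $G$-complex, which is an equivariant deformation retract of $O=S\setminus\Delta_\rho$. Poincar\'e duality identifies the simplicial chains of $(S,\Delta_\rho)$ with the cellular cochains of this complex. The identification is equivariant, as $G$ preserves the mod $p$ orientation. Hence $[W,E]_d$ is the equivariant cohomology group $H_G^{\dim S-d}(O)$. As the action is free,
\[
[W,E]_d\cong H^{\dim S-d}(O/G)\cong H^{\dim S-d}(L).
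\]
Up to sign, $\omega_r\cdot\pi^\sharp A$ corresponds to the cup product of $\omega_r$ with the Poincar\'e dual of $A$ in $O/G$. Taking $r=0$ proves (a).

The submanifold $(\Sp^n)^p\subset S$ is the transverse zero set of the equivariant map
\[
x\mapsto(|x_1|^2-1,\dots,|x_p|^2-1)\in\{t\in\RR^p:t_1+\dots+t_p=0\}.
\]
So the dual of $(Y\cap O)/G$ is the Euler class of the bundle over $O/G$ associated with this representation. For $p=2$ this class is $\omega_1$. For odd $p$ the representation is a sum of $(p-1)/2$ nontrivial complex characters, so the class is a nonzero multiple of $\omega_2^{(p-1)/2}$. In both cases its product with $\omega_r$ is nonzero when $r+p-1\leq\dim L$, that is, when $r<(p-1)n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:key}
In the setting of Theorem~\ref{thm:main}, there is a generator $\eta$ of $H_q(Q,B_\rho)$ such that
\[
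\cyc_\flat(z)=\langle\theta_j\iota,z\rangle\,\eta\qquad\text{for all }z\in H_{m+j}(\Z_k(\Sp^n)).
\]
If $H_q(Q,B_\rho)=0$, then $\theta_j=0$.
\end{proposition}

\begin{proof}
The class $z$ is carried by $X=\{T\in\Z_k(\Sp^n):\M(T)\leq\mu\}$ for some $\mu\geq1$. Let $\varepsilon\in(0,1)$ be small. Lemma~\ref{lem:discrete} gives discrete gluings $\varphi$ of the inclusion $X\to\Z_k(\Sp^n)$ and $\psi$ of $\cyc|_X$, with masses less than $\varepsilon$ in positive degrees. We may define both on the same complex $C_*=C_*^\U(X)$, and take $z$ to be a cycle in $C_*$.

Let $J_*$ be the reduced complex of $\I_*(\Sp^n)$, in which $0$-chains have total multiplicity zero. Then $\varphi$ takes values in $J_*$. With the usual sign rule for permuting factors, we have equivariant chain maps
\[
W\otimes C_*\xrightarrow{\ \nabla\ }C_*^{\otimes p}\xrightarrow{\ \varphi^{\otimes p}\ }J_*^{\otimes p}\xrightarrow{\ \times\ }E=\I_*(S,\Delta_\rho).
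\]
Here $\times$ is the Cartesian product, and $\varphi^{\otimes p}$ sends $\sigma_1\otimes\dots\otimes\sigma_p$ to $\varphi\sigma_1\otimes\dots\otimes\varphi\sigma_p$ with the sign $(-1)^{k\sum_l(l-1)\dim\sigma_l}$. Call the composite $\Psi$. We compute the class of $\Psi(-\otimes z)$ in $[W,E]_q$ in two ways.

\emph{First, by smallness.} Give $W\otimes C_*$ the basis $e_r\otimes\sigma$. If such an element has positive degree, then every term of $\nabla(e_r\otimes\sigma)$ has a factor of positive dimension. The image of that term in $E$ has mass at most $C\varepsilon\mu^{p-1}$. Only the degrees up to $\dim S$ contribute, and in those degrees the number of terms is bounded. So $\Psi$ is $C'\varepsilon\mu^{p-1}$-small, with $C'$ depending only on $p$ and $n$.

The equivariant chain map $e\otimes\sigma\mapsto\omega_0(e)\,\pi^\sharp\psi(\sigma)$ is also small. By \eqref{eq:lift}, both maps send $e_0\otimes T$ to $T^p$. For small enough $\varepsilon$, Lemma~\ref{lem:compare} gives an equivariant homotopy between them. Restricting it to $W\otimes z$, we obtain
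\begin{equation}\label{eq:first}
\Psi(-\otimes z)\simeq\omega_0\cdot\pi^\sharp\psi(z).
\end{equation}

\emph{Second, by algebra.} The homology of $J_*$ is a single copy of $\ZZ_p$, generated by $[\Sp^n]$, and $J_{n+1}=0$. Choose any linear map $\lambda:J_n\to\ZZ_p$ with $\lambda[\Sp^n]=1$. Regarded as a chain map from $J_*$ to a copy of $\ZZ_p$ in degree $n$, it is an isomorphism on homology. By the K\"unneth formula, so is the equivariant map $\lambda^{\otimes p}$. Hence a class in $[W,J_*^{\otimes p}]_q$ is determined by its composite with $\lambda^{\otimes p}$.

By the definition of $\iota$, the cocycle $\alpha=\lambda\varphi$ represents $\iota|_X$. Put $r=(p-1)m-j$. Then \eqref{eq:theta} gives
\[
\lambda^{\otimes p}\varphi^{\otimes p}\nabla(-\otimes z)=\pm\,\alpha^{\otimes p}\nabla(-\otimes z)=\pm\langle\theta_j\iota,z\rangle\,\omega_r,
\]
where here and below the signs depend only on $p$, $k$ and $m$. It follows that $\varphi^{\otimes p}\nabla(-\otimes z)$ is homotopic to $\pm\langle\theta_j\iota,z\rangle\,\omega_r\cdot[\Sp^n]^{\otimes p}$. Taking Cartesian products, we obtain
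\begin{equation}\label{eq:second}
\Psi(-\otimes z)\simeq\pm\langle\theta_j\iota,z\rangle\,\omega_r\cdot Y .
\end{equation}

Now compare \eqref{eq:first} and \eqref{eq:second} using Lemma~\ref{lem:lens}(a), and recall that $\psi(z)$ represents $\cyc_\flat(z)$. If $r<0$, then $\theta_j=0$ and $\cyc_\flat(z)=0$, so any generator $\eta$ will do. If $r\geq0$, let $\eta$ correspond to $\pm\,\omega_r\cdot Y$. Since $(p-1)n-r=(p-1)k+j>0$, Lemma~\ref{lem:lens}(b) shows that $\eta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $\Theta=c_0\theta_j$ with $c_0\neq0$. If $\eta\neq0$, define $\xi_q$ by $\langle\xi_q,\eta\rangle=c_0$. Otherwise $\xi_q=0$ and $\Theta=0$. In either case, \eqref{eq:iota}, Lemma~\ref{lem:compose} and Proposition~\ref{prop:key} give
\[
\langle(\Phi\circ\cyc)^*\iota,z\rangle=g_\flat(\cyc_\flat z)=\langle\theta_j\iota,z\rangle\,\langle c\,\xi_q,\eta\rangle=\langle c\,\Theta(\iota),z\rangle
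\]
for every $z$. As the coefficients form a field, $(\Phi\circ\cyc)^*\iota=c\,\Theta(\iota)$.
\end{proof}

\subsection{The Steenrod squares and the Bockstein homomorphism}

We now take $\rho=0$.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Here $q=n+1+(k+i-1)$. As $p=2$, the generator is unique, so $g_q$ represents $\xi_q$. At the point $[x,y]\in Q$ we have $\kappa(w)=(x-y)/2$ and $v=(x+y)/2$. Hence $\Phi_q\circ\cyc$ is the map $\sq^i$.

For the last statement, note that a chord of $\Pi\cap\Sp^n$ is determined by its direction $\ell$ and its midpoint. The midpoints of the chords with direction $\ell$ are exactly the points of $\ell^\perp\cap\Pi$ in the open unit disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bock}]
The gluing $\Phi_{n+1}$ is the pushforward by $v$, so $b=\Phi_{n+1}\circ\cyc$. By Theorem~\ref{thm:main}, $b^*\iota=c\,\beta\iota$ for some constant $c$. To find $c$, we pull back by
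\[
f:(X,\Delta)\to(\Z_0(\Sp^n),0),\qquad X=(\Sp^n)^p/G,\qquad f[x_1,\dots,x_p]=[x_1]+\dots+[x_p].
\]
Let $\sigma$ be the orientation class of $\Delta=\Sp^n$, and let $\delta\sigma\in H^{n+1}(X,\Delta)$ be its coboundary. An invariant class in $H^n((\Sp^n)^p)$ has the same coefficient on each factor, so it restricts to a multiple of $p\sigma=0$ on $\Delta$. Thus $\sigma$ does not extend to $X$, and $\delta\sigma\neq0$. It suffices to show that $f^*b^*\iota$ and $\beta f^*\iota$ both equal $-\delta\sigma$.

As observed in \cite{Cheng}, $bf(x)$ is a sum of $p^{p-1}-1$ points, one for each orbit of nonconstant $p$-tuples of indices. Move all of them along straight lines to $v(x)$. This homotopy is well defined on $X$, vanishes on $\Delta$, and ends at the family $x\mapsto-[v(x)]$. By Lemma~\ref{lem:compose} with $\Phi=\mathrm{id}$, the family $y\mapsto[y]$ represents the orientation class of $(\D^{n+1},\Sp^n)$. Since $v$ is the identity on $\Delta$, we get $f^*b^*\iota=-\delta\sigma$.

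Next, $f$ factors through the infinite symmetric product of $\Sp^n$, by way of the map $\sum x_l\mapsto\sum([x_l]-[*])$. That space is a $K(\ZZ,n)$ by the Dold--Thom theorem \cite[Section~4.K]{Hatcher}. The pullback of $\iota$ to it is the reduction of the integral fundamental class, as one sees by restricting to $\Sp^n$. So the image of $f^*\iota$ in $H^n(X)$ is the reduction of an integral cocycle $u$. We can arrange that $u|_\Delta=p\sigma$, where $\sigma$ now denotes an integral orientation cocycle.

Extend $\sigma$ to an integral cochain $\tilde\sigma$ on $X$. Since $H^n(X,\Delta)\to H^n(X)$ is injective, the relative cochain $u-p\tilde\sigma$ reduces to a cocycle representing $f^*\iota$. Its coboundary is $-p\,\delta\tilde\sigma$. Therefore $\beta f^*\iota=-\delta\sigma$, and $c=1$.
\end{proof}

\appendix
\section{Geometric Measure Theory}\label{sec:app}

We use two classical theorems about a finite polyhedron $M$; see \cite{Fleming} and \cite[4.2.26 and Section~4.4]{Federer}. The inclusion of the simplicial chains into $F_*(M)$ is an isomorphism on homology, and the sets $\{A:\M(A)+\M(\partial A)\leq\mu\}$ are compact in $F_d(M)$.

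\begin{proof}[Proof of Lemma~\ref{lem:gmt}]
(a) By the five lemma, $F_*(M,B)$ computes $H_*(M,B)$. By \eqref{eq:flat}, every flat chain differs by a boundary from a chain of finite mass. So the inclusion $\I_*(M,B)\subset F_*(M,B)$ is both surjective and injective on homology.

(b) The boundary map from $F_{d+1}(M,B)$ to the cycles in $F_d(M,B)$ is a continuous homomorphism of complete separable metric groups. Its image has finite index, so countably many translates of the image of any ball cover the target. By the theorems of Baire and Pettis \cite[Theorem~9.9]{Kechris}, the map is open. Thus a cycle of small flat norm bounds a chain $R+\partial R'$ with $\M(R)+\M(R')<\varepsilon$, and so it bounds $R$.

(c) We may assume that $B\neq\emptyset$. Embed $M$ as a polyhedron in a Euclidean space, and choose Lipschitz neighbourhood retractions $r_M$ and $r_B$ onto $M$ and $B$. Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $t>0$, put
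\[
c_t(x)=r_M\Big(x+\phi\big(\dist(x,B)/t\big)\,(r_B(x)-x)\Big).
\]
These maps are uniformly Lipschitz and move points by at most $Ct$. They fix $B$ and send its $t$-neighbourhood into $B$.

Let $T$ be a relative cycle of mass at most $\mu$. The homotopy formula gives $\Fl(T-c_{t\sharp}T)\leq Ct\mu$. By slicing, there is $t'\in(0,t)$ for which the absolute chain $T'=T\res\{\dist(\cdot,B)>t'\}$ has boundary mass at most $\mu/t$. Also $c_{t\sharp}T=c_{t\sharp}T'$ modulo $B$. So, for fixed $t$, all the chains $c_{t\sharp}T$ lie in one compact set. Letting $t\to0$ shows that the cycles of mass at most $\mu$ form a totally bounded subset of the complete space $F_d(M,B)$.
\end{proof}

\end{document}
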